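\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Fill}{\mathrm{Fill}_\alpha}
\newcommand{\GCB}{\mathrm{GCB}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gaussian concentration, filling inequalities, and confinement\\ in three-dimensional $\Z_2$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a measure on $S^{\Z^d}$ has Gaussian concentration for Hamming-Lipschitz functions in every finite volume, with a constant proportional to the volume. Chazottes, Collet and Redig asked whether it must satisfy the uniform $\ell^2$-Gaussian concentration bound, that is, McDiarmid's inequality. We show that the answer is no, even for finite-range Gibbs measures, by determining the concentration properties of Wegner's $\Z_2$ gauge theory on $\Z^3$ at every non-critical temperature.

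The uniform bound holds throughout the confined phase and fails throughout the deconfined phase. In the deconfined phase, a volume-independent Gaussian bound holds when the $\ell^2$-norm of the oscillations is replaced by the Lorentz norm $\ell^{2,1}$, and the second index cannot be increased. Thus all volume-scaled $\ell^q$ bounds with $q>2$ hold, as does the thermodynamic Gaussian concentration bound, while the best $\ell^2$ constant in a cube of side $n$ is of exact order $\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A Gaussian concentration bound controls all local observables of a random field in terms of their single-site oscillations. For Gibbs measures it has thermodynamic consequences, such as uniqueness of the translation-invariant Gibbs measure \cite{CMRU,CR}. One would like to know whether these consequences exhaust its content.

Chazottes, Collet and Redig \cite{CCR} made this question precise by considering three properties of a translation-invariant measure $\mu$:
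\begin{itemize}
\item[(A)] the uniform $\ell^2$-Gaussian concentration bound;
\item[(B)] the $\ell^\infty$-Gaussian concentration bound, with constant $C|\La|$, in every finite set $\La$;
\item[(C)] the inequality $\bar d(\mu,\nu)\le\sqrt{2Cs(\nu|\mu)}$ between the $\bar d$-distance and the relative entropy density, for all translation-invariant $\nu$.
\end{itemize}
They proved that (A) implies (B) and that (B) implies (C). For Gibbs measures they identified (C) with a quadratic bound on the pressure. They left open whether (B) implies (A), noting that a counterexample seems hard to find \cite[Remark 4.2]{CCR}. They also asked under which additional conditions one can return from (C) to a concentration bound \cite[Section 6]{CCR}.

We show that (A) and (B) are separated by a classical model, the $\Z_2$ lattice gauge theory of Wegner \cite{W}, and that the separation occurs at its deconfinement transition. Let $\mu_\beta$ be the Gibbs measure of this model on $\Z^3$ and let $\beta_c$ be its critical point. Our results are the following.

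\begin{itemize}
\item[(i)] For every $\beta>\beta_c$, the measure $\mu_\beta$ satisfies a volume-independent Gaussian bound in terms of the Lorentz $\ell^{2,1}$-norm of the oscillations (Theorem \ref{thm:upper}). It follows that (B) and (C) hold, together with the volume-scaled $\ell^q$ bounds for all $q>2$ (Corollary \ref{cor:upper}).
\item[(ii)] For every $\beta>\beta_c$, property (A) fails. The best constant in a cube of side $n$ is of order $\log n$, and $\ell^{2,1}$ cannot be replaced by $\ell^{2,t}$ for any $t>1$ (Theorem \ref{thm:lower}). The proof rests on an inequality valid for all finite-range Gibbs measures (Proposition \ref{prop:shell}).
\item[(iii)] Consequently, in every dimension $d\ge3$, neither (B) nor (C) implies (A) within the class of finite-range Gibbs measures (Corollary \ref{cor:answer}).
\item[(iv)] For every $\beta<\beta_c$, property (A) holds (Theorem \ref{thm:confined}).
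\end{itemize}

Thus, away from the critical point, \emph{uniform Gaussian concentration holds if and only if the model confines}, whereas (B) and (C) hold in both phases. We do not treat $\beta=\beta_c$. We also do not decide whether (B) implies (A) for $d\le2$, or whether (C) implies (B) for Gibbs measures.

Section \ref{sec:back} describes earlier work and the mechanism behind the results. Section \ref{sec:setting} fixes notation and states the results that we quote. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds in the deconfined phase. Section \ref{sec:conf} treats the confined phase.

\section{Background and connections with concentration and gauge theory}\label{sec:back}

\subsection{Concentration and phase transitions}

Property (A) holds under Dobrushin's condition \cite{K}, under coupling conditions \cite{CCKR}, and for finitary codings of i.i.d.\ fields with square-integrable coding volume \cite{CGT}. There are two familiar reasons for its failure. One is the coexistence of translation-invariant Gibbs measures \cite{CMRU,CR}, and the other is an infinite susceptibility. Both can be seen on ergodic sums of a fixed local function. The failure found here is of another kind, since it occurs in the presence of (B) and (C).

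\subsection{Wegner's model}

The $\Z_2$ gauge theory has a phase transition without a local order parameter. Wilson loops obey an area law for $\beta<\beta_c$ (confinement) and a perimeter law for $\beta>\beta_c$ (deconfinement); see \cite[Theorem 9.1]{A} and \cite{DS}. On the dual lattice a configuration is a surface, and its energy is proportional to the length of its boundary, called the \emph{flux}. The flux is the loop $O(1)$ model, that is, a uniform even subgraph of the FK-Ising model \cite{GJ}.

The works closest to Section \ref{sec:conf} concern this loop model. Angel, Ray and Spinka \cite{ARS} represent it as a factor of an i.i.d.\ field. Hansen and Klausen \cite{HK} prove uniqueness and exponential weak mixing in the supercritical regime. For concentration one must also control the surface, which is not a local function of the flux.

\subsection{Couplings and spanning surfaces}

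By the duality theorem of \cite{CCR}, property (A) says that in each finite volume any $\nu$ can be coupled to $\mu$ so that the disagreement probabilities $\pi_i$ satisfy $\sum_i\pi_i^2\le 2C s_\La(\nu|\mu)$. The following picture guides our proofs.

Inserting a flux loop of length $L$ costs relative entropy of order $L$. In the deconfined phase, a coupling has to disagree on a surface spanning this loop. Gauge invariance allows this surface to be chosen at random, so that it passes through a point at distance $r$ from the loop with probability of order $1/r$. There are about $Lr$ such points, which gives $\sum_i\pi_i^2\asymp L\log L$. Thus $\pi$ has the right size in weak $\ell^2$, which is dual to $\ell^{2,1}$, but not in $\ell^2$.

The upper bound uses the deformation method of Federer and Fleming \cite{FF} with random grids, and a martingale whose increments are estimated by coupling, as in \cite{CCKR}. The lower bound uses 't~Hooft's insertion of a flux loop \cite{tH} and an error-corrected Wilson loop, an idea familiar from topological order at positive temperature \cite{Ha}.

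\section{Configuration space, functions and measures}\label{sec:setting}

\subsection{Oscillations and concentration bounds}

Let $S$ be finite and $\La_n=[-n,n]^d\cap\Z^d$. Distances and diameters refer to the supremum norm. For a local function $f$ on $S^{\Z^d}$, let $\delta_if$ be the largest change of $f$ caused by changing the spin at $i$. Following \cite{CCR}, we say that $\mu$ satisfies $\GCB(C,\La,\ell^q)$ if
\[
\log\int\e^{f-\mu(f)}\dd\mu\le\frac C2\,\|\delta f\|_q^2
\]
for all $f$ depending only on the spins in the finite set $\La$. Let $C^{\rm opt}_\La(\mu)$ be the least such $C$ for $q=2$. Property (A) is $\sup_\La C^{\rm opt}_\La(\mu)<\infty$. Property (B) is $\GCB(C|\La|,\La,\ell^\infty)$ for some $C$ and all $\La$.

For a finitely supported nonnegative family $u$, with decreasing rearrangement $u_1^*\ge u_2^*\ge\cdots$, and for $1\le t<\infty$, set
\[
\|u\|_{2,t}=\Big(\sum_{k\ge1}k^{t/2-1}(u_k^*)^t\Big)^{1/t}.
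\]
Thus $\|u\|_{2,2}=\|u\|_2$ and $\|u\|_{2,1}=\sum_k u_k^*/\sqrt k$. Since $\sqrt k\,u_k^*\le\|u\|_{2,1}$, we have $\|u\|_2\le\|u\|_{2,1}$.

Write $H(\nu|\mu)$ for relative entropy. Its variational formula gives the standard implication
\begin{equation}\label{eq:entropy}
\log\int\e^{a(f-\mu(f))}\dd\mu\le\frac{a^2V}{2}\ \ \forall a>0
\quad\Longrightarrow\quad
\nu(f)-\mu(f)\le\sqrt{2V H(\nu|\mu)};
\end{equation}
see the proof of \cite[Proposition 4.2]{CCR}. Below, $c$ and $C$ denote positive constants that may depend on $\beta$ and may change from line to line.

\subsection{Chains}

We use the vertices, edges, plaquettes and cubes of $\Z^3$. A \emph{$k$-chain} is a set of $k$-cells. Addition is symmetric difference, $|\cdot|$ is cardinality, and $\partial$ is the boundary operator modulo $2$. A \emph{cycle} is a finite $1$-chain with zero boundary. A box is contractible. Hence every cycle in a box bounds a $2$-chain of that box, and every $2$-chain of a box with zero boundary bounds a $3$-chain of that box.

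Take $S=\Z_2^3$, and let the spin at $x$ record which of the three plaquettes $P$ with lowest corner $x(P)=x$ are present. A configuration $\sigma\in S^{\Z^3}$ is then a possibly infinite $2$-chain. Wegner's model, written on the dual lattice, has the formal Hamiltonian
\[
-\beta\sum_{e}\prod_{P\supset e}(-1)^{\sigma_P}=2\beta\,|\partial\sigma|+\text{constant},\qquad\beta>0 .
\]
Each term depends on a set of sites of diameter $1$. Let $\mu_{\beta,n}$ be the probability measure on the $2$-chains of $\La_n$ with weights $\e^{-2\beta|\partial\sigma|}$.

\subsection{The random-cluster representation}

Put $\mathsf p=2/(1+\e^{2\beta})$. For a finite set $U\subset\Z^3$, let $\phi_U$ be the free random-cluster measure on the graph induced by $U$, with edge parameter $\mathsf p$ and cluster weight $2$. The measures $\phi_U$ increase stochastically with $U$ to a translation-invariant measure $\phi$ \cite{G}. The critical point $\beta_c$ is the value at which $\mathsf p$ equals the percolation threshold of this model. So $\phi$ is subcritical for $\beta>\beta_c$ and supercritical for $\beta<\beta_c$.

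We identify $\omega$ with its set of open edges. Let $G_\omega$ be the group of finite $2$-chains $b$ with $\partial b\subset\omega$. Let $G_\omega(N)$ be the subgroup of chains contained in $N$.

\begin{lemma}\label{lem:FK}
If $\omega\sim\phi_{\La_n}$ and $\sigma$ is uniform in $G_\omega(\La_n)$, then $\sigma\sim\mu_{\beta,n}$. Given $\omega$, the flux $\partial\sigma$ is uniform among the cycles contained in $\omega$.

The measures $\mu_{\beta,n}$ converge to a translation-invariant Gibbs measure $\mu_\beta$. Its marginal on a finite set of plaquettes is obtained by sampling $\omega\sim\phi$ and then a uniform element of the restriction of $G_\omega$ to that set.
\end{lemma}

\begin{proof}
The map $\partial$ sends $G_\omega(\La_n)$ onto the cycles of $\omega$, and its kernel does not depend on $\omega$. There are $2^{|\omega|-|\La_n|+k(\omega)}$ such cycles, where $k(\omega)$ is the number of clusters. So $(\omega,\sigma)$ has weight proportional to $y^{|\omega|}\mathbf 1_{\{\partial\sigma\subset\omega\}}$, with $y=\mathsf p/(2-2\mathsf p)$. Summing over $\omega$ gives a weight proportional to $(y/(1+y))^{|\partial\sigma|}=\e^{-2\beta|\partial\sigma|}$.

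Now couple $\omega_n\sim\phi_{\La_n}$ so that $\omega_n\uparrow\omega\sim\phi$. Then $G_{\omega_n}(\La_n)\uparrow G_\omega$, and the restrictions of these groups to a finite set are eventually constant. This proves convergence and the description of the limit, which is translation invariant. The DLR equations pass to the limit because the interaction has finite range.
\end{proof}

We use three known facts about $\phi$. A \emph{coding} is a translation-equivariant map applied to an i.i.d.\ field. Its \emph{coding radius} at $x$ is the least $r$ such that the inputs in $x+\La_r$ determine the output at $x$. Edges, like plaquettes, are attached to their lowest corner.

\begin{itemize}
\item[(F1)] Let $\beta>\beta_c$. There are $C_0,\kappa>0$ such that the cluster $\cC_v$ of any vertex satisfies $\phi(|\cC_v|\ge k)\le C_0\e^{-\kappa k}$ for all $k$ \cite[Theorem 1.5]{Hu}. By stochastic domination, the same bound holds for every $\phi_U$.
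\item[(F2)] Let $\beta<\beta_c$. Call $x+\La_K$ \emph{well connected} if the restriction of $\omega$ to it has a cluster that touches all six faces and contains every open path of diameter at least $K$ in the box. This event has $\phi$-probability at least $1-C\e^{-cK}$. This is due to Pisztora \cite{P} and Bodineau \cite{B}; see \cite[(3.1)]{DGR}.
\item[(F3)] Let $\beta<\beta_c$. Then $\phi$ has a coding whose radius has tails smaller than any inverse power. Indeed, Harel and Spinka \cite[Theorem 7]{HS} construct a coding for which the tail at $r$ is bounded by the difference between the wired and free marginals of the central edge in a ball of radius $r$. This difference decays faster than any power by \cite[Proposition 1.5]{DGR}.
\end{itemize}

\section{Concentration bounds and filling inequalities in the deconfined phase}\label{sec:upper}

\subsection{The Lorentz bound and its consequences}

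\begin{theorem}\label{thm:upper}
For every $\beta>\beta_c$ there is $C<\infty$ such that, for all local functions $f$,
\begin{equation}\label{eq:lorentz}
\log\int\e^{f-\mu_\beta(f)}\dd\mu_\beta\le\frac C2\,\|\delta f\|_{2,1}^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:upper}
Let $\beta>\beta_c$.
\begin{enumerate}
\item For every $q\in(2,\infty]$ there is $C_q$ such that $\mu_\beta$ satisfies $\GCB(C_q|\La|^{1-2/q},\La,\ell^q)$ for all finite $\La$. In particular, $\mu_\beta$ has property \textup{(B)}.
\item $C^{\rm opt}_\La(\mu_\beta)\le C(1+\log|\La|)$ for all finite $\La$.
\item $\mu_\beta$ has property \textup{(C)}. It also satisfies the thermodynamic Gaussian concentration bound: for continuous $f$ with $\|\delta f\|_1<\infty$, and with $\tau_i$ the shift by $i$,
\[
\lim_{n\to\infty}\frac1{|\La_n|}\log\int\e^{\sum_{i\in\La_n}(\tau_if-\mu_\beta(f))}\dd\mu_\beta\le\frac C2\,\|\delta f\|_1^2 .
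\]
\end{enumerate}
\end{corollary}

The exponent $1-2/q$ is the natural scaling identified in \cite[Remark 4.1]{CCR}.

\begin{proof}
Let $1/p+1/q=1$. If $f$ depends only on $\La$, H\"older's inequality gives
\[
\|\delta f\|_{2,1}^2\le\|\delta f\|_q^2\Big(\sum_{k\le|\La|}k^{-p/2}\Big)^{2/p}.
\]
The last factor is at most $C_q|\La|^{1-2/q}$ if $q>2$, and at most $1+\log|\La|$ if $q=2$. This proves items 1 and 2. Item 3 follows from (B) by \cite[Proposition 6.1 and Theorem 6.1]{CCR}, which apply to translation-invariant Gibbs measures.
\end{proof}

The proof of Theorem \ref{thm:upper} requires two propositions. In both, $\alpha=(\alpha_P)$ is a finitely supported family of nonnegative weights on plaquettes. The weighted filling area of a cycle $\eta$ is
\[
\Fill(\eta)=\min\Big\{\sum_{P\in b}\alpha_P:\ b\text{ a finite $2$-chain},\ \partial b=\eta\Big\}.
\]
It is subadditive in $\eta$.

\subsection{A weighted filling inequality}

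\begin{proposition}\label{prop:fill}
Every cycle $\eta$ satisfies $\Fill(\eta)\le24\,\|\alpha\|_{2,1}\sqrt{|\eta|}$.
\end{proposition}

\begin{proof}
We first push $\eta$ onto a random sublattice. Choose $s$ uniformly in $\{0,1\}^3$ and set $\rho(x)_i=s_i+2\lfloor(x_i-s_i)/2\rfloor$. For each vertex $x$, fix a shortest path $\ell_x$ from $x$ to $\rho(x)$. For an edge $e=\{x,y\}$ with lower endpoint $x$, let $\rho(e)$ be the segment from $\rho(x)$ to $\rho(y)$. With probability $1/2$ it is an edge of the lattice $s+2\Z^3$, and otherwise it is the empty chain.

The cycle $e+\rho(e)+\ell_x+\ell_y$ lies in the box $\rho(x)+[0,2]^3$, which has $36$ plaquettes. It therefore bounds a chain of at most $36$ plaquettes. When we sum over $e\in\eta$, the paths $\ell_x$ cancel because $\partial\eta=0$. Hence $\eta_1=\sum_{e\in\eta}\rho(e)$ is a cycle of $s+2\Z^3$, and $\eta+\eta_1=\partial b_0$ with $|b_0|\le36|\eta|$. The expected number of coarse edges in $\eta_1$ is at most $|\eta|/2$.

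Repeat this step with independent shifts, starting from $\eta_0=\eta$. We obtain cycles $\eta_j$ on uniformly distributed cosets $\mathbb L_j$ of $2^j\Z^3$. The number $n_j$ of $\mathbb L_j$-edges of $\eta_j$ satisfies $\E n_j\le2^{-j}|\eta|$. Moreover $\eta_j+\eta_{j+1}=\partial b_j$, where $b_j$ is a union of at most $36n_j$ plaquettes of $\mathbb L_j$. Each of these consists of $4^j$ unit plaquettes. A given unit plaquette $P$ lies in a grid plane of $\mathbb L_j$ with probability $2^{-j}$. Therefore
\[
\E|b_j|\le36\cdot2^j|\eta|,\qquad\PP(P\in b_j)\le2^{-j}.
\]
Almost surely $\eta_j=0$ for all large $j$. So $b=\sum_jb_j$ is finite and $\partial b=\eta$. For every set $T$ of $k$ plaquettes, summing two geometric series gives
\[
\E|b\cap T|\le\sum_{j\ge0}\min\big(2^{-j}k,\ 36\cdot2^j|\eta|\big)\le24\sqrt{k|\eta|}.
\]
Apply this to the sets of the $k$ heaviest plaquettes and sum by parts:
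\[
\E\sum_{P\in b}\alpha_P\le24\sqrt{|\eta|}\sum_k(\alpha_k^*-\alpha_{k+1}^*)\sqrt k
=24\sqrt{|\eta|}\sum_k\alpha_k^*\big(\sqrt k-\sqrt{k-1}\big).
\]
Since $\sqrt k-\sqrt{k-1}\le1/\sqrt k$, the result follows.
\end{proof}

\subsection{Concentration for the flux}

The probability of a flux loop decays exponentially in its length, whereas its filling area can be quadratic in its length. We therefore truncate the filling area. For $\eps>0$, set
\[
\psi(\gamma)=\min\big(\Fill(\gamma),\ \eps|\gamma|\big).
\]

\begin{proposition}\label{prop:flux}
Let $\beta>\beta_c$. There are $\eps>0$ and $C<\infty$, depending only on $\beta$, with the following property. If $g$ is a function on cycles such that $|g(\eta)-g(\eta')|\le\psi(\eta+\eta')$ for all $\eta,\eta'$, then for every $n$ and $\sigma\sim\mu_{\beta,n}$,
\[
\log\E\,\e^{g(\partial\sigma)-\E g(\partial\sigma)}\le C\|\alpha\|_2^2 .
\]
\end{proposition}

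\begin{proof}
For a finite set $U$, let $\PP_U$ be the law of $(\omega,\eta)$, where $\omega\sim\phi_U$ and $\eta$ is a uniform cycle of $\omega$. The cycle space of $\omega$ is the direct sum of the cycle spaces of its clusters. Hence, given a cluster $\cC_v$ and the restriction of $(\omega,\eta)$ to it, the rest of $(\omega,\eta)$ has law $\PP_{U\setminus\cC_v}$. For a cycle $\zeta$ put
\[
m(U,\zeta)=\E_U\,g(\zeta+\eta).
\]

Let $A_k(v)=\sum_{P\subset v+\La_k}\alpha_P$. By Young's inequality, $\|A_k\|_2\le Ck^3\|\alpha\|_2$. Suppose that the vertices of a cycle $\gamma$ lie in a connected set of $k$ vertices containing $v$. Then $|\gamma|\le3k$ and $\gamma$ can be filled inside $v+\La_k$, so
\begin{equation}\label{eq:psi}
\psi(\gamma)\le\min\big(3\eps k,\ A_k(v)\big).
\end{equation}

\emph{Removing one vertex.} We claim that for all $U$, $\zeta$ and $v\in U$,
\begin{equation}\label{eq:theta}
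|m(U,\zeta)-m(U\setminus\{v\},\zeta)|\le\theta(v):=\sum_{k\ge1}C_0\e^{-\kappa k}\min\big(3\eps k,\ A_k(v)\big).
\end{equation}
Regard $\phi_{U\setminus\{v\}}$ as $\phi_U$ conditioned on all edges at $v$ being closed. We couple $\omega\sim\phi_U$ and $\omega'\sim\phi_{U\setminus\{v\}}$ as follows. Explore the $\omega$-cluster $\cC$ of $v$ edge by edge, and reveal each edge in both configurations with the same uniform variable. By monotonicity in the boundary condition, $\omega'\le\omega$ on the revealed edges. At the end, all edges leaving $\cC$ are closed in both configurations. Both then have conditional law $\phi_{U\setminus\cC}$ outside $\cC$, and we take them equal there. We also take their uniform cycles $\eta$ and $\eta'$ equal outside $\cC$. Then $\eta+\eta'$ is a cycle with all its vertices in $\cC$, and \eqref{eq:theta} follows from \eqref{eq:psi} and (F1).

Note that $\|\theta\|_2\le C\|\alpha\|_2$ and $\theta\le C_1\eps$, where $C_1=3C_0\sum_kk\e^{-\kappa k}$. We now fix $\eps=\kappa/(6+2C_1)$.

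\emph{The martingale.} By Lemma \ref{lem:FK}, $\partial\sigma$ has the law of $\eta$ under $\PP_{\La_n}$. Visit the vertices of $\La_n$ in a fixed order. At each unexplored vertex $v$, reveal $\cC_v$ and the restriction of $(\omega,\eta)$ to it. At an explored vertex, do nothing.

Let $U$ be the unexplored set and $\zeta$ the revealed flux just before the visit to $v$. The conditional expectation of $g(\eta)$ at that time is $m(U,\zeta)$. If $v\in U$, the next increment of this martingale is
\[
\Delta_v=m(U\setminus\cC_v,\ \zeta+\eta|_{\cC_v})-m(U,\zeta),
\]
and otherwise $\Delta_v=0$. Removing the vertices of $\cC_v$ one at a time, we get from \eqref{eq:theta}
\[
|\Delta_v|\le\psi(\eta|_{\cC_v})+\sum_{u\in\cC_v}\theta(u).
\]
On the event $\{|\cC_v|=k\}$ this gives the two bounds
\[
|\Delta_v|\le(3+C_1)\eps k=\frac{\kappa k}2,\qquad
|\Delta_v|\le B_k(v):=A_k(v)+\sum_{u\in v+\La_k}\theta(u).
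\]
Here $\|B_k\|_2\le Ck^3\|\alpha\|_2$. The increment has conditional mean zero, and $\e^z\le1+z+z^2\e^{|z|}$. By (F1) for $\phi_U$,
\[
\E\big[\e^{\Delta_v}\,\big|\,\text{past}\big]\le1+\sum_{k\ge1}C_0\e^{-\kappa k/2}B_k(v)^2 .
\]
The right-hand side is deterministic. Multiplying over $v$ yields
\[
\log\E\,\e^{g(\eta)-\E g(\eta)}\le\sum_{k\ge1}C_0\e^{-\kappa k/2}\|B_k\|_2^2\le C\|\alpha\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\alpha_P=\delta_{x(P)}f$. Then $\|\alpha\|_2\le\|\alpha\|_{2,1}\le3\|\delta f\|_{2,1}$. It suffices to prove \eqref{eq:lorentz} for $\mu_{\beta,n}$, with a constant independent of $n$, when $f$ depends only on $\La_{n-2}$.

\emph{Averaging over the gauge group.} Let $\chi$ be the random $3$-chain that contains each cube independently with probability $1/2$. For a cycle $\eta$, choose a finite $b$ with $\partial b=\eta$ and set
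\[
F(\eta)=\E f(b+\partial\chi).
\]
Two choices of $b$ differ by the boundary of a finite $3$-chain, so $F$ is well defined. Adding to $b$ an optimal filling of $\eta+\eta'$ shows that
\begin{equation}\label{eq:Flip}
|F(\eta)-F(\eta')|\le\Fill(\eta+\eta').
\end{equation}
Under $\mu_{\beta,n}$ and given $\partial\sigma=\eta$, the chain $\sigma$ is uniform among the fillings of $\eta$ in $\La_n$. So $f(\sigma)$ has the law of $f(b+\partial\chi)$. Changing the state of one cube changes this variable by at most the sum of six weights, and each plaquette lies in two cubes. McDiarmid's inequality \cite[Theorem 6.2]{BLM}, in its exponential moment form, gives
\begin{equation}\label{eq:gauge}
\log\E\big[\e^{f(\sigma)-F(\partial\sigma)}\,\big|\,\partial\sigma\big]\le\tfrac{12}8\|\alpha\|_2^2 .
\end{equation}

\emph{Truncation.} Take $\eps$ from Proposition \ref{prop:flux}. Let $D(\eta)$ be the infimum of $\sum_i\psi(\gamma_i)$ over all ways of writing $\eta$ as a finite sum of cycles $\gamma_i$. Then $D$ is subadditive and $D\le\psi$. We claim that the truncation costs only an additive constant:
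\begin{equation}\label{eq:trunc}
\Fill(\eta)\le D(\eta)+R\quad\text{for all }\eta,\qquad R:=\frac{144}{\eps}\|\alpha\|_{2,1}^2 .
\end{equation}
Given a decomposition of $\eta$, let $I$ be the set of indices with $\psi(\gamma_i)=\eps|\gamma_i|$. We fill the cycles with $i\in I$ all at once. Proposition \ref{prop:fill} gives
\[
\Fill\Big(\sum_{i\in I}\gamma_i\Big)\le24\|\alpha\|_{2,1}\Big(\sum_{i\in I}|\gamma_i|\Big)^{1/2}\le\sum_{i\in I}\eps|\gamma_i|+R .
\]
For $i\notin I$ we have $\Fill(\gamma_i)=\psi(\gamma_i)$. Subadditivity of $\Fill$ now proves \eqref{eq:trunc}.

Define $g(\eta)=\inf_{\eta'}\{F(\eta')+D(\eta+\eta')\}$. By \eqref{eq:Flip} and \eqref{eq:trunc}, $g\le F\le g+R$. Also $|g(\eta)-g(\eta')|\le D(\eta+\eta')\le\psi(\eta+\eta')$. Proposition \ref{prop:flux} therefore gives
\[
\log\E\,\e^{F(\partial\sigma)-\E F(\partial\sigma)}\le R+C\|\alpha\|_2^2 .
\]
Since $\E F(\partial\sigma)=\E f(\sigma)$, combining this with \eqref{eq:gauge} proves the theorem. \qed

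\section{Failure of the uniform $\ell^2$ bound in the deconfined phase}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\beta>\beta_c$. There are $c,C>0$ such that, for all large $n$,
\[
c\log n\le C^{\rm opt}_{\La_n}(\mu_\beta)\le C\log n .
\]
Moreover, for every $t>1$, inequality \eqref{eq:lorentz} with $\|\delta f\|_{2,t}$ in place of $\|\delta f\|_{2,1}$ is false for every value of the constant.
\end{theorem}

We first show, for a general Gibbs measure, that a perturbation which can be detected from far away produces a test function on every intermediate shell. We then show that an inserted flux loop can be detected from far away.

\subsection{Relative entropy across shells}

Let $\mu$ be a Gibbs measure on $S^{\Z^d}$ for a potential $\Phi$ supported on sets of diameter at most $1$, with $M:=4\sup_i\sum_{A\ni i}\|\Phi_A\|_\infty<\infty$. Every bounded finite-range potential takes this form after sites are grouped into blocks.

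Let $\nu=h\mu$ be a probability measure whose density $h>0$ depends only on a finite set $T_0$. Let $T_r$ be the set of sites within distance $r$ of $T_0$. Let $H_r$ be the relative entropy of $\nu$ with respect to $\mu$ on the $\sigma$-algebra $\mathfrak F_r$ generated by the spins outside $T_r$.

\begin{proposition}\label{prop:shell}
For all $w_0,\dots,w_m\ge0$ there is a function $f$, depending only on $T_{m+1}\setminus T_0$, such that
\[
\delta_if\le Mw_r\ \text{ for }i\in T_{r+1}\setminus T_r,
\qquad
\nu(f)-\mu(f)\ge\sum_{r=0}^mw_rH_r .
\]
In particular, if $\mu$ has property \textup{(A)} with constant $C$, then
\[
\sum_{r\ge0}\frac{H_r^2}{|T_{r+1}\setminus T_r|}\le2CM^2H(\nu|\mu).
\]
\end{proposition}

\begin{proof}
Let $g_r=\log\mu(h\,|\,\mathfrak F_r)$. Then $\e^{g_r}$ is the density of $\nu$ on $\mathfrak F_r$. So $\nu(g_r)=H_r$, and $\mu(g_r)\le0$ by Jensen's inequality.

By the DLR equations, $\e^{g_r}$ is the average of $h$ under the Gibbs distribution in $T_r$. It therefore depends only on the spins in $T_{r+1}\setminus T_r$. Changing one of these spins changes the Hamiltonian in $T_r$ by at most $M/2$. It thus multiplies each Gibbs probability by a factor between $\e^{-M}$ and $\e^M$. Since $h$ is positive and does not depend on that spin, $\delta_ig_r\le M$.

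The shells are disjoint, so $f=\sum_rw_rg_r$ has the stated properties. For the last assertion, take $w_r=H_r/|T_{r+1}\setminus T_r|$, apply \eqref{eq:entropy}, and let $m\to\infty$.
\end{proof}

\subsection{Detecting a flux loop}

Let $L$ be a large integer and $\mu=\mu_\beta$. Let $Q$ be the set of plaquettes of the square $[0,L]^2\times\{0\}$, and let $\Gamma=\partial Q$. Let $\nu$ be the law of $\sigma+Q$ when $\sigma\sim\mu$. By the DLR equations, $\nu=h\mu$ with
\[
h(\sigma)=\exp\Big(-2\beta\sum_{e\in\Gamma}\big(1-2\cdot\mathbf 1_{\{e\in\partial\sigma\}}\big)\Big).
\]
In particular,
\begin{equation}\label{eq:cost}
H(\nu|\mu)\le8\beta L .
\end{equation}
We take for $T_0$ the set of sites within distance $1$ of $\Gamma$, and we put $m=\lfloor L/10\rfloor$.

\begin{lemma}\label{lem:detect}
If $\beta>\beta_c$ and $L$ is large, then $H_r\ge cL$ for all $r\le m$.
\end{lemma}

\begin{proof}
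Put $a=\lfloor L/2\rfloor+\frac12$. Let $\lambda$ be the boundary of the rectangle
\[
[-L-\tfrac12,\,a]\times\{a\}\times[-L-\tfrac12,\,L+\tfrac12].
\]
It is a closed path of the dual lattice. It crosses $Q$ exactly once and stays at distance at least $L/2-1$ from $\Gamma$.

For a $2$-chain $b$, let $\lambda(b)\in\Z_2$ be the parity of the number of plaquettes of $b$ crossed by $\lambda$. This vanishes on boundaries of $3$-chains. For a cycle $\gamma$ we may therefore define $\lk(\gamma)=\lambda(b)$, where $b$ is any finite filling of $\gamma$. If the smallest box containing $\gamma$ does not meet $\lambda$, then $\lk(\gamma)=0$. Hence a connected cycle with $k$ vertices and $\lk(\gamma)=1$ lies within distance $k$ of $\lambda$.

Define
\[
W(\sigma)=\lambda(\sigma)+\sum_\gamma\lk(\gamma)\in\Z_2,
\]
where the sum runs over the connected components $\gamma$ of $\partial\sigma$ with at most $L/10$ vertices. By the preceding observation, $W$ depends only on the sites within distance $L/10+3$ of $\lambda$. It is thus $\mathfrak F_r$-measurable for $r\le m$. Adding $Q$ does not change the flux in that neighbourhood, so
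\begin{equation}\label{eq:flipW}
W(\sigma+Q)=W(\sigma)+1 .
\end{equation}

If $\sigma$ is finite, then $\lambda(\sigma)$ is the sum of $\lk(\gamma)$ over all components of $\partial\sigma$. So $W(\sigma)=1$ forces a component with $k>L/10$ vertices lying within distance $k$ of $\lambda$. In the coupling of Lemma \ref{lem:FK}, this component is contained in an open cluster. By (F1),
\[
\mu_{\beta,n}(W=1)\le\sum_{k>L/10}Ck^3\e^{-\kappa k}\le\e^{-cL}.
\]
Since $W$ is local, the same bound holds for $\mu$. By \eqref{eq:flipW}, $\nu(W=1)\ge1/2$. The data processing inequality gives
\[
H_r\ge\nu(W=1)\log\frac1{\mu(W=1)}-\log2\ge\frac{cL}2-\log2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

The upper bound is item 2 of Corollary \ref{cor:upper}. For the other statements, apply Proposition \ref{prop:shell} with $w_r=1/(r+1)$. The resulting function $f$ depends only on $\La_{2L}$, and by Lemma \ref{lem:detect},
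\begin{equation}\label{eq:gain}
\nu(f)-\mu(f)\ge cL\log L .
\end{equation}
We have $|T_{r+1}|\le CL(r+1)^2$ for $r\le m$. Hence, for every $u>0$, at most $CL/u^2$ sites have $\delta_if\ge u$. In other words, $(\delta f)_k^*\le C\sqrt{L/k}$. At most $CL^3$ oscillations are nonzero, so
\[
\|\delta f\|_{2,t}\le C\sqrt L\,(\log L)^{1/t}.
\]
Suppose that $\log\int\e^{g-\mu(g)}\dd\mu\le\frac A2\|\delta g\|_{2,t}^2$ for all positive multiples $g$ of $f$. Then \eqref{eq:entropy}, \eqref{eq:cost} and \eqref{eq:gain} give $cL\log L\le C\sqrt A\,L(\log L)^{1/t}$, that is,
\[
A\ge c\,(\log L)^{2-2/t}.
\]
For $t>1$ the right-hand side is unbounded in $L$. Taking $t=2$ and $L=\lfloor n/2\rfloor$ gives $C^{\rm opt}_{\La_n}(\mu_\beta)\ge c\log n$. \qed

\begin{corollary}\label{cor:answer}
For every $d\ge3$ there is a translation-invariant Gibbs measure on $S^{\Z^d}$, for a bounded translation-invariant potential of finite range, that has properties \textup{(B)} and \textup{(C)} but not \textup{(A)}.
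\end{corollary}

\begin{proof}
For $d=3$, take $\mu_\beta$ with $\beta>\beta_c$. For $d>3$, place independent copies of $\mu_\beta$ on the layers $\Z^3\times\{z\}$, $z\in\Z^{d-3}$. Property (A) fails within a single layer.

For (B), let $f$ depend only on $\La$, and let $\La^z$ be the part of $\La$ in layer $z$. Integrate out the layers one at a time. Averaging over a layer does not increase the other oscillations, so the logarithmic moment generating function is at most $\frac C2\sum_z|\La^z|\,\|\delta f\|_\infty^2$. This is (B), and (C) follows by \cite[Proposition 6.1]{CCR}.
\end{proof}

\section{Uniform Gaussian concentration in the confined phase}\label{sec:conf}

\begin{theorem}\label{thm:confined}
Let $0<\beta<\beta_c$. Then $\mu_\beta$ has a coding whose radius has finite moments of all orders, and $\mu_\beta$ has property \textup{(A)}.
\end{theorem}

The second assertion follows from the first by a theorem of Chazottes, Gallo and Takahashi \cite[Theorem 3.1]{CGT}: a finite-valued field on $\Z^d$ has property (A) if it has a coding whose radius has a finite moment of order $2d$. By Theorem \ref{thm:lower}, no such coding exists for $\beta>\beta_c$.

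To construct the coding, we show that $G_\omega$ is generated by subgroups that can be found locally.

\subsection{Local generation of $G_\omega$}

Fix an integer $K\ge1$. Call a cluster \emph{large} if its diameter is at least $2K$, and \emph{small} otherwise. Large clusters exist $\phi$-almost surely, and we assume that $\omega$ has one. Call a vertex $v$ \emph{good} if $x+\La_K$ is well connected for every $x\in v+\La_{6K}$, and \emph{bad} otherwise. This depends only on the edges of $v+\La_{7K}$. A good vertex $v$ has two properties:
\begin{itemize}
\item[(G1)] the box $v+\La_K$ meets a large cluster;
\item[(G2)] any two vertices of $v+\La_{6K}$ that belong to large clusters are joined by an open path in $v+\La_{7K}$.
\end{itemize}
Property (G1) holds because the crossing cluster of $v+\La_K$ has diameter $2K$. For (G2), note that a vertex $x$ of a large cluster is joined to the boundary of $x+\La_K$, so it belongs to the crossing cluster of that box. If $x$ and $x'$ are neighbours, the crossing cluster of $x+\La_K$ contains a path of diameter at least $2K-1$ inside $x'+\La_K$. The two crossing clusters therefore meet.

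Say that two plaquettes are linked if they share an edge with a bad endpoint. The equivalence classes generated by this relation will be called \emph{classes}. For a class $\mathcal D$, let $N(\mathcal D)$ be the set of plaquettes contained in $u+\La_{7K}$ for some vertex $u$ of $\mathcal D$.

\begin{lemma}\label{lem:span}
The subgroups $G_\omega(N(\mathcal D))$ generate $G_\omega$.
\end{lemma}

\begin{proof}
Call a $1$-chain open if it is contained in $\omega$. In each small cluster $\cC$ choose a root, and a shortest lattice path $\gamma_\cC$ from the root to a nearest vertex of a large cluster. For $v\in\cC$, let $h_0(v)$ be the sum of $\gamma_\cC$ and an open path from $v$ to the root. For $v$ in a large cluster, put $h_0(v)=0$. In both cases $\partial h_0(v)=v+\hat v$, where $\hat v$ lies in a large cluster.

If $\{u,v\}$ is an open edge, then $h_0(u)+h_0(v)$ is open, because the two copies of $\gamma_\cC$ cancel. If $v$ is good, then (G1) shows that $h_0(v)$ lies in $v+\La_{5K}$.

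Let $e=\{u,v\}$ be a closed edge with two good endpoints. By (G2), there is an open path $r_e$ from $\hat u$ to $\hat v$ in $u+\La_{7K}$. Let $h_1(e)$ be a filling, inside this box, of the cycle $e+h_0(u)+h_0(v)+r_e$. Put $h_1(e)=0$ for all other edges, and extend $h_0$ and $h_1$ linearly.

Call an edge \emph{admissible} if it is open or has two good endpoints. For every admissible edge $e$, the chain $e+\partial h_1(e)+h_0(\partial e)$ is open. Define a linear map on finite $2$-chains by $\Pi b=b+h_1(\partial b)$. Since $\partial\partial b=0$,
\[
\partial\,\Pi b=\sum_{e\in\partial b}\big(e+\partial h_1(e)+h_0(\partial e)\big).
\]
So $\Pi b\in G_\omega$ whenever all edges of $\partial b$ are admissible. Also, $\Pi b=b$ for $b\in G_\omega$, because $h_1$ vanishes on open edges.

Now let $b\in G_\omega$ and let $\mathcal D$ be a class. If an edge has a bad endpoint, its four plaquettes belong to one class. If such an edge lies in $\partial(b\cap\mathcal D)$, it therefore lies in $\partial b$ and is open. Thus all edges of $\partial(b\cap\mathcal D)$ are admissible, and $\Pi(b\cap\mathcal D)\in G_\omega(N(\mathcal D))$. Finally,
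\[
b=\Pi b=\sum_{\mathcal D}\Pi(b\cap\mathcal D).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:confined}}

Generate $\omega\sim\phi$ by the coding in (F3). Call $v$ \emph{regular} if it is good and all sites of $v+\La_{7K}$ have coding radius at most $K$. This event depends only on the inputs in $v+\La_{8K}$. By (F2) and (F3), its complement has probability $o(K^{-3})$ as $K\to\infty$.

Partition $\Z^3$ into cubes of side $K$, and mark the cubes that contain an irregular vertex. The marks form a site percolation whose range of dependence is bounded uniformly in $K$ and whose density tends to $0$. Fix $K$ large. Counting paths shows that the diameters of the $*$-connected components of marked cubes have exponential tails. A class with more than one plaquette lies within distance $1$ of a $*$-connected set of bad vertices. Hence all classes are finite, and the diameter of the class of a given plaquette has an exponential tail.

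Attach an additional independent uniform variable to each plaquette. For each class $\mathcal D$, use the variable of its lexicographically first plaquette to choose a uniform element $\xi_{\mathcal D}$ of $G_\omega(N(\mathcal D))$, by a translation-invariant rule. Set
\[
\sigma=\sum_{\mathcal D}\xi_{\mathcal D}.
\]
Each plaquette lies in finitely many of the sets $N(\mathcal D)$, so this defines a coding.

In a finite abelian group, a sum of independent uniform elements of subgroups is uniform on the subgroup that they generate. By Lemma \ref{lem:span}, given $\omega$, the restriction of $\sigma$ to a finite set is therefore uniform on the restriction of $G_\omega$. By Lemma \ref{lem:FK}, $\sigma$ has law $\mu_\beta$.

It remains to bound the coding radius. Let $E_r$ be the event that the following two conditions hold:
\begin{itemize}
\item every class with a vertex in $\La_{7K+1}$ is contained in $\La_r$;
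\item every site of $\La_{r+8K}$ has coding radius at most $r$ for $\omega$.
\end{itemize}
On $E_r$, the inputs in $\La_{2r+8K}$ determine $\omega$ in $\La_{r+8K}$. They therefore determine these classes, the corresponding chains $\xi_{\mathcal D}$, and the spin of $\sigma$ at the origin. By (F3) and the exponential tail of the classes, the probability of the complement of $E_r$ decays faster than any power of $r$. So the coding radius has finite moments of all orders. \qed

\end{document}
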